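\documentclass{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Li}{\operatorname{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\FGL}{\operatorname{FGL}}
\newcommand{\gu}{\operatorname{GL}^-_n(\F_q)}
\newcommand{\rchi}{\widetilde{\chi}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{Equivariant Euler characteristics of unitary buildings by counting flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 06A07, 20G40}
\keywords{Equivariant Euler characteristic, general unitary group, flag,
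  generating function}

\begin{document}

\begin{abstract}
  M{\o}ller's formulas for the ($p$-primary) equivariant Euler
  characteristics of finite unitary buildings are proved by a short count
  of flags.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a finite group $G$ acts on a finite poset $\Pi$. Each commuting
$r$-tuple $X$ of elements of $G$ fixes a subposet $C_\Pi(X)$. Adding up the
reduced Euler characteristics of these subposets gives the \emph{$r$th
equivariant reduced Euler characteristic} \cite{AS,Tamanoi}
\begin{equation}\label{eq:def}
  \rchi_r(\Pi,G) = \frac{1}{|G|} \sum_{X \in \Hom(\Z^r,G)} \rchi(C_\Pi(X)).
\end{equation}
Closed formulas are available for several families:
\begin{enumerate}
\item symmetric groups acting on subsets \cite{BF} and on partitions
  \cite{Mpart};
\item finite general linear groups acting on subspaces \cite{Mlin};
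\item finite unitary \cite{Muni} and symplectic \cite{Msymp} groups acting
  on totally isotropic subspaces.
\end{enumerate}
The purpose of this note is to give a simpler proof in the unitary case. Let
$\gu$ be the group of isometries of a non-degenerate Hermitian form on
$\F_{q^2}^n$, and let $\Li_n^-(\F_q)^*$ be the poset of nonzero totally
isotropic subspaces for that form.

\begin{defn}\label{defn:gen}
  For $r \geq 1$, put $\rchi_r(\gu)=\rchi_r(\Li_n^-(\F_q)^*,\gu)$ and
  \begin{equation*}
    \FGL^-_r(q,x) = 1 - \sum_{n \geq 1} \rchi_r(\gu)x^n.
  \end{equation*}
\end{defn}

The three results below are due to M{\o}ller. The first is the main theorem
of \cite{Muni}. They hold for every prime power $q$ and every integer
$r \geq 0$.

\begin{thm}\label{thm:main}
  $\displaystyle \FGL^-_{r+1}(q,x) = \prod_{0 \leq j \leq r}
  (1+(-1)^{r-j}q^jx)^{(-1)^{r-j}\binom rj}$.
\end{thm}

\begin{cor}\label{cor:exp}
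  $\displaystyle \FGL^-_{r+1}(q,x) = \exp\Big(-\sum_{n \geq 1}
  (-1)^n(q^n-(-1)^n)^r\frac{x^n}{n}\Big)$.
\end{cor}

Given a prime $p$, restrict the sum \eqref{eq:def} to the tuples in which
all entries but one, say the last, have $p$-power order. This defines the
$p$-primary equivariant reduced Euler characteristics \cite{Tamanoi} and, as
in Definition~\ref{defn:gen}, their generating function $\FGL^-_r(p,q,x)$.

\begin{thm}\label{thm:prim}
  $\displaystyle \FGL^-_{r+1}(p,q,x) = \exp\Big(-\sum_{n \geq 1}
  (-1)^n(q^n-(-1)^n)_p^r\frac{x^n}{n}\Big)$ for every prime $p$.
\end{thm}

The proof in \cite{Muni}, the only earlier one we know, is an induction on
$r$. It enumerates self-dual irreducible polynomials, decomposes the
centraliser and the fixed poset of each semisimple element into unitary and
linear factors, and solves the resulting recursion with the help of the main
theorem of \cite{Mlin}. It also relies on Quillen's comparison of the
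building with the Brown poset and on Webb's theorem about the orbit space.
The primary case takes a further computation with M\"obius inversion.

None of these steps is needed here. We treat all $r$ matrices at once,
together with an invariant flag. Such a configuration is determined by the
multisets of joint eigenvalues on the successive quotients of the flag, and
the signed count of these sequences of multisets is a geometric series. The
result is
\begin{equation*}
  \FGL^-_{r+1}(q,x) = A(x)/B(x^2),
\end{equation*}
where $A$ and $B$ count the finite multisets in $(\overline{\F}_q^\times)^r$
invariant under $\lambda \mapsto \lambda^{-q}$ and
$\lambda \mapsto \lambda^{q^2}$, respectively. The only tools are a conical
contraction and Lang's theorem, and we prove the instances that we use.

The individual techniques are known. Discarding non-semisimple elements is
also the first step in \cite{Muni}, and Lemma~\ref{lemma:vanish} adapts a
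Quillen contraction \cite[1.5]{Quillen} used in \cite[\S 2]{Mlin}. Counting
semisimple classes through Lang's theorem goes back to Steinberg
\cite{Steinberg} (see \cite[\S 3.7]{Carter}). Alternating sums of class
numbers over chains come from Kn\"orr and Robinson \cite{KR}, and
Th\'evenaz \cite{Thevenaz} treated $\rchi_2$ for the general linear groups.
Frankel \cite{Frankel} counted classes of commuting semisimple tuples in
those groups by nested sums. Signed sums over filtrations are a standard way
to invert a series, as in \cite{Reineke}. The series $A$ and $B$ are
Artin--Mazur zeta functions \cite{AM}; a connection with zeta functions of
elliptic curves is observed in \cite{Muni} as a consequence of the formula.

Section~\ref{sec:group} describes the unitary group and its building as
fixed points, and Section~\ref{sec:ss} classifies semisimple tuples with
invariant flags. Theorem~\ref{thm:main} and Corollary~\ref{cor:exp} follow in
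Section~\ref{sec:proofs}, and Theorem~\ref{thm:prim} in
Section~\ref{sec:prim}. Our notation is collected in this table.

\begin{center}
\begin{tabular}{c|l}
  $k$, $s$ & an algebraic closure of $\F_q$ and its characteristic \\
  $n_p$ & the largest power of $p$ dividing $n$ \\
  $\bG$, $G$, $\Pi$ & $\operatorname{GL}_n(k)$, $\gu$, $\Li_n^-(\F_q)^*$ \\
  $\Lambda$ & the group $(k^\times)^r$ (trivial when $r=0$) \\
  $\sigma$ & the automorphism $\lambda \mapsto \lambda^{-q}$ of $\Lambda$ \\
  $|M|$ & the size of a finite multiset $M$, counted with multiplicity
\end{tabular}
\end{center}

\section{The general unitary group}\label{sec:group}

Put $\gen{u,v} = \sum_i u_iv_i^q$ for $u,v \in k^n$. Every non-degenerate
Hermitian form on $\F_{q^2}^n$ has an orthonormal basis, so we may take our
form to be the restriction of this one. A superscript $(q)$ will mean that
all coordinates are raised to the $q$th power. For $g \in \bG$ and a
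subspace $U$ of $k^n$, define
\begin{equation*}
  F(g) = ((g^{(q)})^t)^{-1}, \qquad
  F(U) = \{ u \in k^n \mid \gen{u,U}=0 \}.
\end{equation*}
Since $\gen{F(g)u,gv}=\gen{u,v}$, we have $F(gU)=F(g)F(U)$. Also,
$F^2(g)=g^{(q^2)}$ and $F^2(U)=U^{(q^2)}$. Hence $G$ is the group $\bG^F$ of
$F$-fixed elements. A subspace is fixed by $F^2$ exactly when its reduced
echelon basis lies in $\F_{q^2}^n$. We identify these subspaces with the
subspaces of $\F_{q^2}^n$, and on them $F$ is the usual map
$U \mapsto U^\perp$.

A \emph{flag of length $l$} is a sequence of subspaces
$\Phi = (0=U_0 \subsetneq U_1 \subsetneq \cdots \subsetneq U_l=k^n)$. Let
$F(\Phi)$ be the flag with $i$th term $F(U_{l-i})$.

\begin{lemma}\label{lemma:flags}
  The $m$-element chains in $\Pi$, $m \geq 0$, are in $G$-equivariant
  bijection with the $F$-fixed flags whose length $l$ satisfies
  $\lfloor l/2 \rfloor = m$.
\end{lemma}
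\begin{proof}
  In an $F$-fixed flag, $F(U_i)=U_{l-i}$ for all $i$. Thus every $U_i$ is
  fixed by $F^2$, and $U_i$ is totally isotropic precisely when
  $i \leq l/2$. Send the flag to the chain
  $U_1 \subsetneq \cdots \subsetneq U_m$. The inverse map completes a chain
  to
  $0 \subsetneq U_1 \subsetneq \cdots \subsetneq U_m \subseteq U_m^\perp
  \subsetneq \cdots \subsetneq U_1^\perp \subsetneq k^n$, where the middle
  term is listed once if $U_m=U_m^\perp$. The empty chain corresponds to
  $0 \subsetneq k^n$.
\end{proof}

The next lemma is the standard orbit form of Lang's theorem \cite{Lang}
\cite[Theorem~21.11]{MT}. We recall its short proof.

\begin{lemma}\label{lemma:lang}
  Let $\bG$ act transitively on a nonempty set $Y$ with closed connected
  stabilisers, and let $F \colon Y \to Y$ satisfy $F(gy)=F(g)F(y)$. Then the
  $F$-fixed points of $Y$ form exactly one $G$-orbit.
\end{lemma}
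\begin{proof}
  Let $H \leq \bG$ be closed, connected and $F$-stable, and let $a \in H$.
  As $F$ has zero differential, the map $h \mapsto h^{-1}aF(h)$ of $H$ to
  itself has bijective differential at $1$, so its image contains a dense
  open subset of $H$. The images for $a$ and for $1$ therefore meet, and it
  follows that $a=h^{-1}F(h)$ for some $h \in H$.

  Given $y \in Y$, write $y=aF(y)$ with $a \in \bG$, and $a=h^{-1}F(h)$ with
  $h \in \bG$. Then $hy$ is $F$-fixed. If $y$ and $gy$ are both $F$-fixed,
  the stabiliser $H$ of $y$ is $F$-stable and contains $g^{-1}F(g)$. Write
  $g^{-1}F(g)=h^{-1}F(h)$ with $h \in H$. Then $gh^{-1}$ lies in $G$ and
  takes $y$ to $gy$.
\end{proof}

\section{Semisimple tuples and their flags}\label{sec:ss}

We first show that only tuples of semisimple (diagonalisable over $k$)
elements contribute to \eqref{eq:def}. Recall that order-preserving maps
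$f_0,f_1$ between posets are homotopic if $f_0 \leq f_1$ pointwise
\cite[1.3]{Quillen}.

\begin{lemma}\label{lemma:vanish}
  If an abelian subgroup $D$ of $G$ contains a non-semisimple element, then
  $\rchi(C_\Pi(D))=0$.
\end{lemma}
\begin{proof}
  Elements of order prime to $s$ are semisimple, so $D$ contains an element
  $g$ of order $s$. The operator $g-1$ on $\F_{q^2}^n$ is nonzero and
  nilpotent. Therefore $K=\ker(g-1)$ meets every nonzero $D$-invariant
  subspace nontrivially. In particular, $W=K \cap \im(g-1)$ is nonzero. Both
  $K$ and $W$ are $D$-invariant, and $K \perp W$ because
  $\gen{v,gw-w}=\gen{gv,gw}-\gen{v,w}=0$ for $v \in K$. For
  $U \in C_\Pi(D)$, all terms of
  \begin{equation*}
    U \supseteq U \cap K \subseteq (U \cap K)+W \supseteq W
  \end{equation*}
  are thus nonzero, totally isotropic and $D$-invariant. This is a homotopy
  from the identity of $C_\Pi(D)$ to a constant map.
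\end{proof}

Let $Y_n$ be the set of pairs $(X,\Phi)$, where $X$ is a commuting $r$-tuple
of semisimple elements of $\bG$ and $\Phi=(U_0,\ldots,U_l)$ is a flag of
$X$-invariant subspaces. The group $\bG$ acts on $Y_n$, by conjugation on
$X$ and by translation on $\Phi$. The map $F(X,\Phi)=(F(X),F(\Phi))$ of $Y_n$
to itself satisfies $F(gy)=F(g)F(y)$. The \emph{type} of $(X,\Phi)$ is the
sequence $(M_1,\ldots,M_l)$, where $M_i$ is the multiset in $\Lambda$ of
joint eigenvalues of $X$ on $U_i/U_{i-1}$.

\begin{lemma}\label{lemma:types}
  The type is a bijection from the set $Y_n^F/G$ of $G$-orbits of $F$-fixed
  pairs to the set of sequences $(M_1,\ldots,M_l)$ of nonempty multisets in
  $\Lambda$ with $\sum_i |M_i|=n$ and $M_{l+1-i}=\sigma M_i$ for all $i$.
\end{lemma}
\begin{proof}
  Each $U_i$ is the sum of its joint eigenspaces, so a basis of $U_{i-1}$
  consisting of joint eigenvectors extends to such a basis of $U_i$. Hence
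  every $\bG$-orbit in $Y_n$ contains a pair in which $X$ is diagonal and
  $U_i$ is spanned by the first $\dim U_i$ standard basis vectors. It
  follows that the type is a bijection from $Y_n/\bG$ to the set of all
  sequences of nonempty multisets of total size $n$.

  The map $F$ raises the entries of a diagonal matrix to the power $-q$ and
  takes a coordinate subspace to the complementary coordinate subspace. So
  it takes the orbit of type $(M_1,\ldots,M_l)$ to the orbit of type
  $(\sigma M_l,\ldots,\sigma M_1)$. The sequences in the lemma are therefore
  the types of the $F$-stable orbits.

  The stabiliser of $(X,\Phi)$ consists of the invertible elements in the
  vector space of matrices that commute with $X$ and map each $U_i$ into
  itself. It is closed in $\bG$, and it is connected because it is a
  nonempty Zariski open subset of a vector space. By
  Lemma~\ref{lemma:lang}, each $F$-stable $\bG$-orbit contains exactly one
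  $G$-orbit of $F$-fixed pairs. The other $\bG$-orbits contain none.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exp}}
\label{sec:proofs}

We obtain the exponential form first and then expand it.

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
  For any finite poset, $-\rchi$ is the sum of $(-1)^m$ over all chains, the
  empty one included, where $m$ is the number of elements in the chain.
  Write a commuting $(r+1)$-tuple in $G$ as $(X,g)$, with $X$ an $r$-tuple.
  By Lemma~\ref{lemma:vanish} we may omit from \eqref{eq:def} the terms in
  which some entry of $X$ is not semisimple. We put no such condition on
  $g$. By Lemma~\ref{lemma:flags}, a remaining $X$ together with an
  $X$-fixed chain is the same thing as a pair $y \in Y_n^F$, and $g$ then
  ranges over the stabiliser $G_y$. Thus
  \begin{equation}\label{eq:orbits}
    -\rchi_{r+1}(\gu)
    = \sum_{y \in Y_n^F} \frac{|G_y|}{|G|}(-1)^{\lfloor l(y)/2 \rfloor}
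    = \sum_{[y] \in Y_n^F/G} (-1)^{\lfloor l(y)/2 \rfloor},
  \end{equation}
  where $l(y)$ is the length of the flag in $y$.

  The sequences of Lemma~\ref{lemma:types} with $\lfloor l/2 \rfloor=m$ are
  exactly those of the form
  \begin{equation*}
    (M_1,\ldots,M_m,M,\sigma M_m,\ldots,\sigma M_1), \qquad
    \sigma^2M_i=M_i \neq \emptyset, \quad \sigma M=M,
  \end{equation*}
  where $M$ is left out if it is empty. The total size is
  $|M|+2\sum_{i \leq m}|M_i|$. Define
  \begin{equation*}
    A(x)=\sum_{\sigma M=M}x^{|M|}, \qquad B(x)=\sum_{\sigma^2M=M}x^{|M|},
  \end{equation*}
  with sums over finite multisets in $\Lambda$. Multiply \eqref{eq:orbits}
  by $x^n$ and sum over $n$, letting the empty sequence supply the constant
  term. This gives
  \begin{equation}\label{eq:quotient}
    \FGL^-_{r+1}(q,x) = A(x)\sum_{m \geq 0}(-1)^m(B(x^2)-1)^m
    = \frac{A(x)}{B(x^2)}.
  \end{equation}

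  The fixed points of $\sigma^n$ in $\Lambda$ are the $r$-tuples of roots of
  unity of order dividing $q^n-(-1)^n$. This integer is prime to $s$, so
  their number is $N_n=(q^n-(-1)^n)^r$. (In particular, $A$ and $B$ have
  finite coefficients.) A $\sigma$-invariant finite multiset is a choice of
  multiplicities for the finite $\sigma$-orbits $O$, and $N_n$ is the sum of
  $|O|$ over the orbits whose size divides $n$. Hence
  \begin{equation*}
    \log A(x) = -\sum_O \log(1-x^{|O|}) = \sum_{n \geq 1}N_n\frac{x^n}{n}.
  \end{equation*}
  The same identity for $\sigma^2$ reads
  $\log B(x)=\sum_{n \geq 1}N_{2n}x^n/n$. By \eqref{eq:quotient},
  \begin{equation}\label{eq:log}
    \log \FGL^-_{r+1}(q,x)
    = \sum_{n \geq 1}N_n\frac{x^n}{n}
      -2\sum_{n \geq 1}N_{2n}\frac{x^{2n}}{2n}
    = -\sum_{n \geq 1}(-1)^nN_n\frac{x^n}{n},
  \end{equation}
  as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
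  The binomial theorem gives
  $N_n=\sum_{0 \leq j \leq r}(-1)^{r-j}\binom rj((-1)^{r-j}q^j)^n$. Since
  $-\sum_{n \geq 1}(-1)^nz^n/n=\log(1+z)$, the right side of \eqref{eq:log}
  equals
  \begin{equation*}
    \sum_{0 \leq j \leq r}(-1)^{r-j}\binom rj\log(1+(-1)^{r-j}q^jx).
    \qedhere
  \end{equation*}
\end{proof}

\begin{rmk}
  The same argument proves the linear formula of \cite{Mlin}. Let $F$ and
  $\sigma$ raise coordinates to the $q$th power, and use the contraction
  $U \supseteq U \cap K \subseteq K$ in Lemma~\ref{lemma:vanish}. An
  $F$-fixed flag of length $l$ is now a chain of $l-1$ proper nonzero
  subspaces of $\F_q^n$, and the $F$-stable types are all sequences of
  nonempty $\sigma$-invariant multisets. Thus
  $1+\sum_{n \geq 1}\rchi_{r+1}(\operatorname{GL}_n(\F_q))x^n
  =\sum_{l \geq 0}(1-A(x))^l=1/A(x)$, with $N_n=(q^n-1)^r$. In the unitary
  case, \eqref{eq:log} says that the generating function is $1/A(-x)$. The
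  Ennola duality noted in \cite{Muni} therefore reflects the passage from
  $\lambda \mapsto \lambda^q$ to $\lambda \mapsto \lambda^{-q}$.
\end{rmk}

\section{Primary equivariant reduced Euler characteristics}\label{sec:prim}

Let $\Lambda_p$ be the subgroup of elements of $p$-power order in $\Lambda$.
We allow $p=s$, in which case $\Lambda_p$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
  The primary version of \eqref{eq:orbits} is the sum over those pairs
  $(X,\Phi)$ in which the entries of $X$ have $p$-power order. As these
  entries are semisimple, the condition says that the type consists of
  multisets in $\Lambda_p$. So \eqref{eq:quotient} and \eqref{eq:log} hold
  for $\FGL^-_{r+1}(p,q,x)$ with $\Lambda_p$ in place of $\Lambda$. The
  fixed points of $\sigma^n$ in $\Lambda_p$ form the Sylow $p$-subgroup of
  its group of fixed points in $\Lambda$. Hence $N_n$ is replaced by
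  $(q^n-(-1)^n)_p^r$.
\end{proof}

\end{document}
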